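\documentclass[11pt]{amsart}
\usepackage[a4paper,text={14.5cm,23cm},centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,booktabs}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\rm{(\arabic*)}}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\renewcommand{\k}{\mathbf k}
\newcommand{\bk}{{\bar\k}}
\newcommand{\Cl}{\mathcal C}
\newcommand{\Dl}{\mathcal D}
\newcommand{\Fl}{\mathcal F}
\newcommand{\Il}{\mathcal I}
\newcommand{\Zl}{\mathcal Z}
\newcommand{\JJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\dashto}{\dashrightarrow}
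\newcommand{\link}[2]{\stackrel{_{#1}\;_{#2}}{\dashrightarrow}}
\newcommand{\linkI}[1]{\stackrel{_{#1}}{\dashrightarrow}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sym}{Sym}

\title[Minimal generating sets of the Cremona group]{Minimal generating sets of the plane Cremona group over a perfect field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over every perfect field that is not algebraically closed, the plane Cremona group is generated by a set of involutions none of which lies in the normal subgroup generated by the others. We also determine the least number of generators that must be added to the linear maps and the maps preserving a pencil of lines or conics. Over $\F_q$ this number is given by a closed formula; it is $108$ for $q=2$ and $2255$ for $q=3$.
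\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a field $\k$, let $G=\Bir_\k(\p^2)$ be the plane Cremona group, whose elements are the birational self-maps of $\p^2$ defined over $\k$. If $\k$ is algebraically closed, then by Noether and Castelnuovo a single quadratic involution generates $G$ together with $\Aut_\k(\p^2)$. Other fields require many more generators, and we ask how many exactly.

Over a perfect field, generators were listed by Iskovskikh (see \cite{IKT,Isk}), and Lamy and Schneider proved that involutions suffice \cite{LS}. For the smallest field there is a more precise theorem of Schneider \cite[Theorem~1.7]{Sch}: the group $\Bir_{\F_2}(\p^2)$ is generated by three infinite families of maps, which preserve pencils of lines or conics, and by $111$ further maps, two of which are linear. She states that at least $106$ of these are needed and leaves the question of minimality open.

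We find the optimal number of further maps over every perfect field (Theorem~\ref{thm:relative}). We then prune the infinite families too, and arrive at a generating set without any superfluous element (Theorem~\ref{thm:minimal}).

\bigskip
After the preliminaries of Section~\ref{sec:prelim}, the paper has three parts. Section~\ref{sec:conics} compares Sarkisov links between conic bundles. Section~\ref{sec:points} counts points in general position over finite fields, and is needed only for the numerical statements. Section~\ref{sec:maps} constructs the generators and shows that they are independent. Here are the results.

\bigskip
Over $\F_q$ there are four rational del Pezzo surfaces of Picard rank $1$, namely $X_9=\p^2$, $X_8$, $X_6$ and $X_5$, where $X_d$ has degree $d$ \cite[Proposition~1.1]{Sch}. A link $X\link abX'$ blows up a point of degree $a$, which gives a del Pezzo surface $Z$, and then contracts $Z$ onto a point of degree $b$. Its \emph{degree} is $K_Z^2$. Links that differ by isomorphisms at the source and target are \emph{equivalent}. Let $n(d,a)$ be the number of equivalence classes of links that start by blowing up a point of degree $a$ on $X_d$.

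Put $\eps=1$ if $q$ is odd and $\eps=0$ if $q$ is even. Put $\eta=-2$ if $q$ is even, $\eta=12$ if $q$ is odd and $q^3\equiv1\pmod 7$, and $\eta=0$ otherwise. We write $\left(\frac q5\right)$ for the Legendre symbol.

\begin{theorem}[Counting Sarkisov links over $\F_q$]\label{thm:count}
The links of degree at most $4$ between the surfaces $X_d$ are, up to inversion, the following:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l@{\qquad}l}\toprule
1&\p^2\link88\p^2&n(9,8)=(q^8+q^6-q^4-\eps q^2)/8\\
 &X_8\link77X_8&n(8,7)=(q^8-q^2)/14\\
 &X_6\link55X_6&n(6,5)=(q^8+q^7-q^5-q^4-q^3+q)/30\\
 &X_5\link44X_5&n(5,4)=(q^8-q^4)/20\\\midrule
2&\p^2\link77\p^2&n(9,7)=(q^6+q^3+\eta)/7\\
 &X_8\link66X_8&n(8,6)=(q^6+q^4-2q^3+q^2-4q+3\eps)/12\\
 &X_6\link44X_6&n(6,4)=(q^4-q^2)(q^2+q+2)/24\\
 &X_5\link33X_5&n(5,3)=(q^6-q^2)/15\\\midrule
3&\p^2\link66\p^2&n(9,6)=(q^4-q^3+2q^2-2q)/6\\
 &X_6\link33X_6&n(6,3)=\lceil(q^4+q^3+4q^2-6q)/18\rceil\\
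 &X_5\link25X_8&n(5,2)=\lceil(q^4-q^2)/10\rceil\\\midrule
4&X_8\link44X_8&n(8,4)=(q^2-4-\eps)/4\\
 &X_6\link22X_6&n(6,2)=\lceil(q^2+q)/6\rceil\\
 &X_5\link15\p^2&n(5,1)=\bigl(q^2+5+4\left(\frac q5\right)\bigr)/5\\\bottomrule
\end{array}
\]
In each of the families $\p^2\link66\p^2$ and $X_6\link33X_6$, exactly $r=(q^3+2q-3\eps)/6$ classes are equivalent to their inverse. Hence the number of isomorphism classes of rational del Pezzo surfaces of Picard rank $2$ and degree at most $3$ is
\[
N(q)=\sum_{d\in\{5,6,8,9\}}\bigl(n(d,d-1)+n(d,d-2)\bigr)+n(5,2)+\frac{n(9,6)+n(6,3)}2+r.
\]
\end{theorem}

\begin{remark}
The proof uses no computer. The formulas reproduce all the values found by machine for $q=2$ and $q=3$ in \cite[Theorem~1.2 and Remark~1.3]{Sch}. The three entries left open there for $q=3$ are $n(9,8)=900$, $n(8,7)=468$ and $n(9,7)=108$. We get
\[
N(2)=108,\qquad N(3)=2255,\qquad N(4)=20804,\qquad N(5)=119170.
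\]
A lower bound for $n(9,8)$ was given in \cite{LZ}. Counts in which each surface is weighted by its automorphisms are known for cubic surfaces \cite{Das,BG} and, for odd $q$, in degree $2$ \cite{Ber}. Our proof recovers a few of them on the way to the unweighted numbers.
\end{remark}

\bigskip
Now let $\k$ be any perfect field. A link between conic bundles over $\p^1$ modifies the fiber over one closed point $P\in\p^1$, and we call $\deg P$ its \emph{size}. Two such links, over $P$ and $P'$, are \emph{similar} if some birational map between their sources covers an automorphism of $\p^1$ that sends $P$ to $P'$. A map has \emph{size less than $e$} if it is a product of isomorphisms of conic bundles and links of size less than $e$. The next result shows that each similarity class costs only one involution.

\begin{proposition}\label{prop:conics}
Let $\chi$ be a link of size $e\geq2$ that starts from a rational Mori conic bundle $Y$ with singular fibers.
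\begin{enumerate}
\item There is a map $\psi$ of size less than $e$ such that $\psi\circ\chi$ is a birational involution of $Y$ over $\p^1$.
\item Every link similar to $\chi$ has the form $\psi_2\circ\chi\circ\psi_1$ with $\psi_1,\psi_2$ of size less than $e$.
\end{enumerate}
\end{proposition}

\bigskip
Let $\JJ_1\subset G$ be the de Jonqui\`eres group. Let $H\subset G$ be generated by $\Aut_\k(\p^2)$, by $\JJ_1$, and by all maps that preserve the pencil of conics through a point of degree $4$, or through two points of degree $2$, with no three geometric components collinear. Over a finite field there are only two such pencils up to a change of coordinates. Over $\F_2$, the group $H$ is the one generated by the linear maps and Schneider's three families \cite[Proposition~1.5]{Sch}.

Let $\Zl$ be the set of isomorphism classes of rational del Pezzo surfaces over $\k$ of Picard rank $2$ and degree at most $3$.

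\begin{theorem}\label{thm:relative}
Let $\k$ be a perfect field. Then $\Bir_\k(\p^2)$ is generated by $H$ and one involution $s_Z$ for each $Z\in\Zl$. None of the $s_Z$ can be omitted, and every set that generates $\Bir_\k(\p^2)$ together with $H$ has cardinality at least $|\Zl|$.

In particular, over $\F_q$ the least number of maps that must be added to $H$ is exactly $N(q)$.
\end{theorem}

So over $\F_2$ the optimal number is $108$. Among the $109$ non-linear maps in Schneider's list, the link $X_6\link22X_6$ is redundant. The main result treats all the generators, including those in $H$.

\begin{theorem}\label{thm:minimal}
Let $\k$ be a perfect field. The following are equivalent:
\begin{enumerate}
\item $\k$ is not algebraically closed;
\item $\Bir_\k(\p^2)$ is generated by a set of involutions none of which lies in the normal subgroup generated by the others.
\end{enumerate}
\end{theorem}

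The set that we construct is indexed by $\Zl$ and by three sets $\Fl_1,\Fl_2,\Fl_4$ of classes of links between conic bundles. Over a finite field these are explicit sets of orbits of closed points of $\p^1$ (Remark~\ref{rem:finite}).

\bigskip
Several earlier results show that certain generators are indispensable. They concern quintic involutions over the reals \cite{Zim}, Bertini involutions \cite{LZ}, Geiser involutions \cite{ZimG}, and links of large size \cite{SchRel}. We use the method of \cite{LZ,BLZ,SchRel}, in which a homomorphism is defined on links and checked on relations; similarity is the equivalence relation of \cite{BLZ,SchRel}. Since we need matching upper and lower bounds, we have to include the links of small size and those of degree $3$ and $4$.

The use of reflections on conic bundles, and of a Geiser involution on a surface dominating a given link, comes from \cite{LS}. Lowering the size of a link by interpolation was introduced in \cite[Section~3]{Sch} for odd extensions of $\F_2$.

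\section{Preliminaries}\label{sec:prelim}

Throughout, $\k$ is perfect. Surfaces are smooth, projective and rational over $\k$, so they have rational points. Maps are defined over $\k$ unless we say otherwise. A point on a del Pezzo surface is \emph{general} if its blow-up is del Pezzo.

\subsection{Sarkisov links and elementary relations}

We follow \cite{LZ,LS}. A \emph{rank $r$ fibration} is a del Pezzo surface of Picard rank $r$ over a point, or a conic bundle over $\p^1$ of relative Picard rank $r$. Those of rank $1$ are the Mori fiber spaces. A rank $2$ fibration dominates exactly two Mori fiber spaces, and the map between them is a \emph{link}. The link is determined by the rank $2$ fibration up to equivalence and inversion.

The fibrations of rank $1$ and $2$ dominated by a rank $3$ fibration $T/B$ are the vertices and edges of a polygon. Going around it gives an \emph{elementary relation}. If $B=\p^1$, the polygon is a square whose opposite edges are similar links. If $B$ is a point, there is one edge for each contraction $T\to Z$ of a Galois orbit of disjoint $(-1)$-curves, and one for each conic bundle structure on $T$.

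\begin{theorem}[{\cite{Isk}, \cite[Theorem~3.1]{LZ}}]\label{thm:sarkisov}
Every birational map between Mori fiber spaces is a product of links and isomorphisms. All relations between them follow from the elementary relations and the trivial ones, which involve only isomorphisms and at most one link and its inverse.
\end{theorem}

We recall the classification from \cite{Isk} and \cite[Theorem~2.4]{LS}. A Mori fiber space over a point is $\p^2$ or lies in the set $\Dl_d$ of surfaces of degree $d\in\{5,6,8\}$; we write $X_d$ for any member of $\Dl_d$. A Mori conic bundle has $\delta\in\{0,2,3\}$ geometric singular fibers. Accordingly, it is a Hirzebruch surface $\F_n$, or lies in the set $\Cl_6$ of blow-ups of an $X_8$ at a general point of degree $2$, or lies in the set $\Cl_5$ of blow-ups of $\p^2$ at a general point of degree $4$.

Up to inversion, the links over a point of degree at most $4$ have the shapes listed in Theorem~\ref{thm:count}. Those of degree at least $5$ are the change of ruling on $\F_0$ and
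\[
\p^2\linkI1\F_1,\quad \p^2\link21X_8,\quad \p^2\link33\p^2,\quad X_8\linkI2\Cl_6,\quad \p^2\linkI4\Cl_5,\quad X_8\link31X_6.
\]

A link over $\p^1$ blows up a $\k(P)$-rational point of the smooth fiber over $P$ and contracts the transform of that fiber. Its \emph{type} is $(\delta,e)$, where $e$ is its size. Its rank $2$ fibration has $K^2=8-\delta-e$. A birational map over $\p^1$ between Mori conic bundles is a product of isomorphisms and such links, and the links lie over the points where the map is not a local isomorphism (see \cite[Corollary~3.2]{SchRel} and its proof).

\subsection{Charts}

Put $G_1=\langle\Aut_\k(\p^2),\JJ_1\rangle$. By \cite[Section~4]{LS}, as summarized in \cite[Section~6.3]{Sch}, this group contains the links $\p^2\link33\p^2$ and all compositions
\[
\p^2\link21X_8\link12\p^2,\qquad \p^2\link51X_5\link15\p^2,\qquad \p^2\link21X_8\link31X_6\link13X_8\link12\p^2.
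\]
A \emph{chart} of a Mori fiber space $Y$ is a map $Y\dashto\p^2$ of the following kind:
\begin{itemize}
\item an isomorphism, if $Y\simeq\p^2$;
\item a birational map to $\F_1$ over $\p^1$ followed by the contraction, if $Y\simeq\F_n$;
\item a link, if $Y\in\Dl_8\cup\Dl_5\cup\Cl_5$;
\item a link to some $X_8$ followed by a link to $\p^2$, if $Y\in\Dl_6\cup\Cl_6$.
\end{itemize}
Every $Y$ has a chart, and by the facts just quoted two charts differ by an element of $G_1$. Let $G_1\subset\Gamma\subset G$ be a subgroup. We say that $\psi\colon Y\dashto Y'$ \emph{belongs to} $\Gamma$ if $\varphi'\psi\varphi^{-1}\in\Gamma$ for some, hence for all, charts $\varphi$ and $\varphi'$. This property is stable under composition and inversion.

\begin{lemma}\label{lem:easy}
The following belong to $G_1$: isomorphisms, links between Hirzebruch surfaces, links over a point of degree at least $5$, and links $X_5\link15\p^2$.
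\end{lemma}

\begin{proof}
The change of ruling reads $(x,y)\mapsto(y,x)$ in suitable charts, and $\p^2\link33\p^2$ lies in $G_1$. All the other maps become the identity in suitable charts.
\end{proof}

\subsection{Involutions of del Pezzo surfaces}

The following facts hold over $\bk$ in every characteristic; see \cite{Dem} for the first and \cite{DD} for the others.
\begin{enumerate}[label=\rm(A\arabic*)]
\item\label{A1} A del Pezzo surface of degree $1$ or $2$ has an involution, due to Bertini and Geiser respectively, that acts as $-1$ on $K^\perp$.
\item\label{A2} The ten conic classes of a quartic del Pezzo surface form five pairs $\{f,-K-f\}$. For any two pairs, some automorphism exchanges the members of each of them and fixes the other six classes.
\item\label{A3} Each Eckardt point of a cubic surface determines an involution, called its \emph{reflection}. It preserves the three lines through the point, and these span the invariant part of $\Pic\otimes\Q$. It sends a line that meets one of the three to the third line in their plane. Every other involution acts, for a suitable choice of six skew lines, as a product of two transpositions of them.
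\end{enumerate}
Automorphisms of these surfaces act faithfully on $\Pic$. So they are defined over $\k$ as soon as their action on $\Pic$ commutes with the Galois group.

\subsection{Generators of the de Jonqui\`eres group}

For $f\in\k(y)^*$ put
\[
\sigma_f(x,y)=(f(y)/x,\,y),\qquad \mu_f(x,y)=(f(y)x,\,y),\qquad \tau_f(x,y)=(x+f(y),\,y).
\]
Let $G_0$ be generated by $\Aut_\k(\p^2)$ and the quadratic maps $\sigma_P$ with $P\in\k[y]$ of degree at most $2$. Let $\Fl_1$ be the set of $\PGL_2(\k)$-orbits of closed points of $\p^1$ of degree at least $3$. We represent each orbit by a monic irreducible polynomial $P\in\k[y]$.

\begin{lemma}\label{lem:G0}
\begin{enumerate}
\item If all zeros and poles of $f$ have degree less than $e$, then $\mu_f$ lies in the group generated by $G_0$ and the $\sigma_P$ with $P\in\Fl_1$ and $\deg P<e$. Moreover $G_1=\langle G_0,\sigma_P\mid P\in\Fl_1\rangle$.
\item The conjugates in $G_0$ of any non-trivial linear map generate $G_0$.
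\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\mu_P=\sigma_P\sigma_1$, and $\mu_f$ is multiplicative in $f$. For $\alpha\in\PGL_2(\k)$, the map $\mu_{f\circ\alpha}$ is conjugate to $\mu_f$ by a linear map. This gives the first claim. The second follows because $\JJ_1=\PGL_2(\k(y))\rtimes\PGL_2(\k)$ is generated by linear maps, $\sigma_1$ and the $\mu_f$.

(2) The normal subgroup $M$ in question contains $\PSL_3(\k)$, and so all linear involutions. Conjugating $\sigma_1$ by $x\mapsto1/(x-1)$ gives $x\mapsto-1-x$, so $\sigma_1\in M$.

Let $P$ be a monic irreducible quadratic polynomial with root $\alpha$. Then $\sigma_P=[P(y,z):xy:xz]$. On the affine plane $x=1$ it reads $\xi\mapsto1/\bar\xi$, where $\xi=y-\alpha z$ and the bar denotes conjugation over $\k$. The map $\xi\mapsto1/(\bar\xi-1)$ lies in $G_0$ and conjugates $\sigma_P$ to the linear involution $\xi\mapsto-1-\bar\xi$. So $\sigma_P\in M$.

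Finally, $\mu_y=[xy:yz:z^2]$ differs from $\sigma_1=[z^2:xy:xz]$ by permutations of the coordinates. Hence $M$ contains $\mu_y$, its conjugates $\mu_{\lambda y+\lambda'}$, and all $\mu_\lambda$ with $\lambda\in\k^*$. It therefore contains $\Aut_\k(\p^2)$ and all the generators of $G_0$.
\end{proof}

\section{Groups preserving a pencil of conics}\label{sec:conics}

\begin{lemma}\label{lem:model}
Let $Y\in\Cl_5\cup\Cl_6$. There is a surface
\[
T=\{Q=0\}\subset\p^2\times\p^1,\qquad Q=sQ_0+tQ_1,
\]
where $Q_0,Q_1$ span one of the pencils of conics in the definition of $H$, and a morphism $T\to Y$ over $\p^1$ such that $Y\dashto T\to\p^2$ is a chart. The morphism is an isomorphism if $Y\in\Cl_5$, and the blow-up of a rational point if $Y\in\Cl_6$. Moreover, links of type $(2,1)$ belong to $G_1$.
\end{lemma}

\begin{proof}
Only $Y\in\Cl_6$ needs an argument. Here $Y\to X_8$ blows up a point $p$ of degree $2$, and the fibers are the plane sections through $p$. Some smooth fiber has a rational point. This follows from density if $\k$ is infinite, and from $|\p^1(\k)|>2$ if $\k$ is finite.

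Let $x$ be any such point and $T$ its blow-up. The point $x$ is not on the two exceptional curves over $p$, which are conjugate and disjoint. It is not on a ruling through $p$, since these are the components of the singular fibers. So projection from $x$ gives a morphism $T\to\p^2$ that contracts four disjoint sections onto two points of degree $2$. The fiber through $x$ becomes the pair of lines spanned by these two points. This description is symmetric in the two lines. Hence $T\to\p^2$ is a chart for both ends of the link centered at $x$, and the link belongs to $G_1$.
\end{proof}

Every curve on $T$ defined over $\k$ has even intersection with the fibers, so $Q$ is anisotropic over $\k(\p^1)$. Let $b$ be the polar form of $Q$. Let $v\neq0$ be a triple of binary forms of degree $n$ in $s,t$. Then $Q(v)$ is a non-zero form of degree $2n+1$, and
\[
r_v\colon w\mapsto w-\frac{b(w,v)}{Q(v)}\,v
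\]
defines a birational self-map of $T$ over $\p^1$ whose square is the identity. It is an isomorphism over $Q(v)\neq0$.

\begin{lemma}\label{lem:reflection}
Suppose that $P$ is a simple zero of $Q(v)$ and that the fiber over $P$ is smooth. Then near this fiber $r_v$ is the link centered at $v(P)$, followed by an isomorphism.
\end{lemma}

\begin{proof}
Work over the completed local ring at $P$. By Hensel's lemma $Q$ is isotropic there, so it is a unit times the determinant form on traceless $2\times2$ matrices. Sending a nilpotent matrix to its kernel identifies the conic with $\p^1$. Since $vwv^{-1}=-r_v(w)$, the map $r_v$ acts on $\p^1$ by the matrix $v$. Its determinant is a uniformizer $\varpi$, so its Smith normal form is $\operatorname{diag}(1,\varpi)$. This is the elementary transformation centered at the kernel of $v(P)$.
\end{proof}

\begin{lemma}\label{lem:size1}
Links of type $(3,1)$ belong to $G_1$, and their source and target are isomorphic over $\p^1$.
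\end{lemma}

\begin{proof}
Let the constant vector $v$ represent the center of the link. Then $Q(v)$ has degree $1$, so by Lemma~\ref{lem:reflection} the link equals $r_v$ up to an isomorphism over $\p^1$. On $\p^2$, the map $r_v$ preserves every line through $v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conics}]
Let $\chi$ be centered at $x$, over the point $P$. Passing between $Y$ and $T$ affects at most one fiber, which lies over a rational point. As $e\geq2$, we may work on $T$.

(1) Binary forms of degree $e-1$ restrict bijectively to $P$. So there is a triple $v$ of degree $e-1$ such that $v(P)$ represents $x$. The form $Q(v)$ has degree $2e-1$ and vanishes at $P$. Hence $P$ is a simple zero and all other zeros have degree less than $e$. By Lemma~\ref{lem:reflection}, $\psi=r_v\circ\chi^{-1}$ has size less than $e$.

In particular, the two ends of a link of size $e\geq2$ are also joined over $\p^1$ by links of smaller size. By induction we obtain:
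\begin{equation}\tag{$*$}\label{eq:star}
\parbox{0.85\textwidth}{two members of $\Cl_5\cup\Cl_6$ that are birational over $\p^1$ are joined over $\p^1$ by links of size $1$ and isomorphisms.}
\end{equation}

(2) Let $\chi'$ be similar to $\chi$. After reparametrizing its base and using \eqref{eq:star}, we may assume that $\chi'$ starts from $Y$ and is centered at a point $x'\neq x$ over $P$.

We claim that there is a triple $v\neq0$ such that $v(P)$ lies in the span of $x$ and $x'$, and all zeros of $Q(v)$ have degree less than $e$. The first requirement amounts to $e$ linear conditions over $\k$, so it has a non-zero solution of degree $n=\lfloor e/3\rfloor$. If $e\neq3$, then $2n+1<e$ and the claim follows. If $e=3$, the solutions form a space of dimension at least $3$. Take a rational point $(w,P_0)$ of $T$ and impose the two further conditions $v(P_0)\in\k w$. The cubic form $Q(v)$ then vanishes at $P_0$, so its zeros have degree at most $2$. This proves the claim.

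Now $v(P)$ is a non-isotropic vector in the hyperbolic plane spanned by $x$ and $x'$. So $r_v$ is an isomorphism near the fiber over $P$, and it exchanges $x$ and $x'$. Both $r_v$ and $\chi'\circ r_v\circ\chi^{-1}$ are local isomorphisms over all points of degree at least $e$, and thus have size less than $e$.
\end{proof}

\section{Points in general position over finite fields}\label{sec:points}

In this section $\k=\F_q$ and $F$ is the Frobenius map. The geometric components of a point $p$ of degree $a$ are $p_i=F^ip_0$ for $i\in\Z/a$, and $E_i$ is the exceptional curve over $p_i$. The number $n(d,a)$ counts the $\Aut_\k(X_d)$-orbits of general points of degree $a$. We use the descriptions of $X_d$ and $\Aut_\k(X_d)$ from \cite[Section~4]{Sch}, and view $X_8$ as a quadric in $\p^3$.

\subsection{Criteria for general position}

\begin{lemma}\label{lem:general}
Let $p$ be a point of degree $a<d$ on $X_d$.
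\begin{enumerate}
\item For $d\in\{5,6\}$ the point is general, unless $(d,a)=(6,3)$ and two components lie on a fiber of one of the three geometric conic fibrations.
\item For $(d,a)=(8,7)$ it is general if and only if it does not lie in a plane. For $(d,a)=(8,6)$ it is general if and only if $p_0,p_1,p_3,p_4$ are not coplanar.
\item For $d=9$ and $a\geq6$ it fails to be general exactly in the following cases: $p$ lies on a conic; $a=7$ and the $p_i$ form a Fano plane; $a=8$ and an involution of $\p^2$ sends each $p_i$ to $p_{i+4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The listed configurations are not general. For the last one, note that an involution of $\p^2$ has a $4$-dimensional space of invariant quadratic forms, so any three pairs of exchanged points lie on a conic.

Conversely, let $Z$ be the blow-up of $p$. Since $h^0(-K_Z)\geq2$, a $\k$-irreducible curve $D$ with $K_Z\cdot D>0$ satisfies $h^0(-K_Z-D)\geq2$. Its image is then a plane section of $X_8$ through $p$, or a line or conic in $\p^2$ through $p$. So we may assume that $-K_Z$ is nef, and that $Z_{\bk}$ contains a $(-2)$-curve $D=C-\sum m_iE_i$, with $C$ the class of a curve on $(X_d)_{\bk}$. We use repeatedly that $D\cdot F^jD\geq0$ unless $F^jD=D$. For instance, this rules out $D=-K_Z-E_i$ in degree $1$.

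(1) Let $\ell\in\{2,3,5\}$, and suppose that a power $u$ of $F$ acts on $\Pic(Z_{\bk})$ as an $\ell$-cycle in the Weyl group of a root subsystem $A_{\ell-1}$. We claim that $uD=D$. The class $D$ is not in the subsystem, because its $u$-orbit would then have sum zero. So its products with the roots $e_i-e_j$ of the subsystem have the form $c_i-c_j$ with $c\in\{0,1\}^\ell$. If $c$ is not constant, then since $\ell\leq5$ some cyclic shift of $c$ differs from $c$ in exactly two places. Thus some $u^jD-D$ is a root, which gives $D\cdot u^jD=-1$. This proves the claim.

On $X_5$ we take $u=F^{12}$ and get $C=-mK_{X_5}$. Then $\sum m_i=5m$ and $\sum m_i^2=5m^2+2$. The Cauchy--Schwarz inequality forces $m=1$, $a=4$ and $D=-K_Z-E_i$, which is excluded.

On $X_6$, the map $F$ acts as a Coxeter element of $A_2\times A_1$. If $a=5$, the claim for $F^{6}$, $F^{15}$ and $F^{20}$ shows that $D$ is Galois invariant. Together with $K_Z\cdot D=0$ this makes $D^2$ divisible by $30$, a contradiction.

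If $a\in\{1,2,4\}$, the claim for $F^{20}$ gives $C=\alpha L+\beta L'$, where $L$ and $L'$ define the two geometric contractions to $\p^2$. With $m=\alpha+\beta$ we have $\sum m_i=3m$ and $\sum m_i^2=C^2+2\leq\frac32m^2+2$. This forces $m=1$, $a=4$ and $D=C-E_i-E_j-E_k$ with $C\in\{L,L'\}$. Then $D\cdot F^2D=-1$, a contradiction.

If $a=3$, the claim for $F^3$ shows that $D$ is orthogonal to $A_1$. There are $30$ such roots. Twelve of them have Galois orbit of sum zero, and the others are $\pm(f-E_i-E_j)$ with $f$ a conic class. This gives (1).

(2) Let $f_1,f_2$ be the rulings and $h=f_1+f_2$. Suppose that $a=6$. Then $D$ is $f_k-E_i-E_j$, or $h$ minus four of the $E_i$, or $h+f_k-\sum E_i$. In the last case $D\cdot FD=-1$. In the second case, the pair of omitted indices must be equal to or disjoint from each of its translates, so it is $\{i,i+3\}$. In the first case, intersecting with $F^2D$ and $F^3D$ gives $j=i\pm1$, and then $D+F^3D$ is a class as in the second case. So $p_0,p_1,p_3,p_4$ are coplanar.

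Suppose that $a=7$. The claim above for $F^7$ gives $D=h-\sum_{i\in I}E_i$ with $|I|=4$. Since $\sum_{j\neq0}D\cdot F^jD=12-12=0$, the seven conjugates of $D$ are disjoint. There is no second such orbit, because $K_Z^\perp$ has rank $8$. Blowing up the base point of $|{-K_Z}|$ gives, over $\bk$, a genus one fibration with seven reducible fibers and, by the Shioda--Tate formula, Mordell--Weil rank $1$. It is not elliptic, since the Euler number is $12<14$. It is not quasi-elliptic, since the Mordell--Weil group would be finite. So $D$ does not exist.

(3) Assume that $p$ is not on a conic. Then $D$ is a line through three points or a conic through six. In the case of a line, let $I$ be the set of the three indices. Distinct translates of $I$ share at most one element. For $a=6$ this leaves only the translates of $\{0,2,4\}$, and then $p$ is on a conic. For $a=7$ it gives a Fano plane. For $a=8$ the differences in $I$ are $\pm1,\pm2,\pm3$, so $D+F^4D$ is a conic through all the points except a pair $p_i,p_{i+4}$. In the case of a conic, $a=7$ gives $D\cdot FD=-1$, and for $a=8$ the omitted pair is again $p_i,p_{i+4}$.

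So it remains to treat $a=8$, with conics $C_i$ through all the points except $p_i,p_{i+4}$, for $i\in\Z/4$. Let $\ell_i$ be the line $p_ip_{i+4}$; by the above it contains no third point. The conics $C_2$, $C_3$ and $\ell_0\ell_1$ belong to one pencil. Arguing likewise for $C_1$ and $C_0$, we can scale the equations so that
\[
C_2=C_3+c_2\ell_0\ell_1,\qquad C_1=C_3+c_1\ell_0\ell_2,\qquad C_0=C_3+c_0\ell_1\ell_2,\qquad c_i\neq0.
\]
The differences of these three forms vanish at $p_3$ and $p_7$. Hence $\ell_3$ lies in the spans $\langle\ell_1,\ell_2\rangle$ and $\langle\ell_0,\ell_2\rangle$, and the four lines pass through one point, say $[1:0:0]$. This point is not on $C_3$. So up to a common factor $C_i=x^2+x\lambda(y,z)+g_i(y,z)$, with $\lambda$ independent of $i$. The involution $x\mapsto-x-\lambda$ exchanges $p_i$ and $p_{i+4}$.
\end{proof}

\subsection{Points on $\p^2$}

Here a \emph{class} is an orbit of geometric points $p_0$ under $A=\PGL_3(\k)$. We only consider points that lie on no line defined over $\F_{q^2}$, and $A$ acts freely on them. By Lang's theorem, classes correspond to those $\PGL_3(\bk)$-orbits of ordered $a$-tuples on which $F$ acts as the cyclic shift. The number $n(9,a)$ counts the orbits of $\langle F\rangle=\Z/a$ on the general classes.

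For $a=6,7,8$, the numbers of points $p_0$ of degree $a$ on no $\F_{q^2}$-line are
\[
(q^6-q^2)(q^6-q^4)-(q^3-q)(q^3-q^2),\qquad(q^7-q)(q^7-q^2),\qquad(q^8-q^2)(q^8-q^4).
\]
These are the points for which $p$ is on no singular conic. Dividing by $|A|$ gives the first row of the following table. Smooth conics form one $A$-orbit with stabilizer $\PGL_2(\k)$, which gives the second row.
\[
\begin{array}{l|ccc}
&a=6&a=7&a=8\\\hline
\text{all classes}&q^4+q-1&q^6+q^4+q^3+q^2+1&q^8+q^6+q^5+q^3\\
\text{on a smooth conic}&q^3+q-1&q^4+q^2+1&q^5+q^3\\
\text{on no conic}&q^4-q^3&q^6+q^3&q^8+q^6
\end{array}
\]

\begin{lemma}\label{lem:six}
Among the $q^4-q^3$ general classes with $a=6$, exactly $q^2-q$ are fixed by $F^2$, exactly $q^3-\eps$ have concurrent diagonals $p_ip_{i+3}$, and exactly $q-\eps$ have both properties.
\end{lemma}

\begin{proof}
Suppose that the diagonals are concurrent. Their common point is rational, say $[1:0:0]$, and its stabilizer has order $(q^3-q)(q^3-q^2)$. We have $p_0=[x:y:1]$ with $y\in\F_{q^3}\setminus\k$ and $x\in\F_{q^6}\setminus\F_{q^3}$. Since $1,y,y^2$ span $\F_{q^3}$, the point $p$ is on a conic if and only if the trace of $x$ to $\F_{q^3}$ lies in $\k+\k y$. So there are $q^3-q$ choices for $y$, then $q^3-q^2$ for the trace, and then $q^3-\eps$ for $x$. This gives the second number.

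Now consider a general ordered $6$-tuple over $\bk$ with a projective map $g$ such that $gp_i=p_{i+2}$. We can identify $\bk^3$ with $R=\bk[t]/(t^3-1)$ so that $g$ is multiplication by $t$, $p_0=1$, and $p_3=u\in R^*/\bk^*$. The element $u$ is unique up to the substitutions $t\mapsto\omega t$ with $\omega^3=1$. The shifts by $1$ and by $3$ both act as $u\mapsto u^{-1}$. So the first number is the average, over these substitutions $\omega$, of the number of solutions of $Fu=\omega\cdot u^{-1}$ whose tuple is not on a conic.

Assume $3\nmid q$, and write $u=[u_0:u_1:u_2]$ in the eigencoordinates of $t$. If the tuple is on a conic, it is on one preserved by $t$. This happens exactly if $u_i^2=u_ju_k$ for some $\{i,j,k\}=\{0,1,2\}$. Two of these conditions force $u\in\{1,t,t^2\}$, and among these only $u=1$ is a solution. The equation has the form $[u_j^q]=[u_{\pi(j)}^{-1}]$ with $\pi\in\Sym_3$. If $\pi$ is the identity, a transposition or a $3$-cycle, it has $(q+1)^2$, $q^2-1$ or $q^2-q+1$ solutions respectively. Of these, $3q+1$, $q-1$ or $1$ lie on a conic. In each case $q^2-q$ remain.

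The diagonals are concurrent if and only if the span of $1$ and $u$ contains an eigenvector of $t$. A unique substitution then gives $u=[v:1:1]$. The conditions become $v^{q+1}=1$ and $v^2\neq1$, with $q-\eps$ solutions.

Assume $3\mid q$. Write $t=\exp\xi$ and $u=\exp(\alpha\xi+\beta\xi^2)$, where $\xi^3=0$. The equation $Fu=u^{-1}$ has $q^2$ solutions. Write also $u=c_0+c_1t+c_2t^2$. The tuple is on a conic if and only if the circulant determinant of $(c_0c_1,c_1c_2,c_2c_0)$ vanishes. This determinant is $(c_0c_1+c_1c_2+c_2c_0)^3=-\beta^3$, so $q^2-q$ solutions remain. The diagonals are concurrent for $\alpha=0$, which leaves $q-1$.
\end{proof}

\begin{lemma}\label{lem:P2}
The formulas for $n(9,6)$, $n(9,7)$ and $n(9,8)$ hold.
\end{lemma}

\begin{proof}
\emph{Case $a=6$.} A class fixed by $F^3$ consists of three pairs exchanged by an involution, so it lies on a conic. Burnside's lemma and Lemma~\ref{lem:six} give $6\,n(9,6)=q^4-q^3+2(q^2-q)$.

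\emph{Case $a=7$.} Fano planes exist only in characteristic $2$, and are then projectively unique. There are two cyclic labelings, with lines the translates of $\{0,1,3\}$ or of $\{0,2,3\}$. So there are $m=q^6+q^3-2(1-\eps)$ general classes.

Let $m'$ of them be fixed by $F$. Such a tuple is an orbit of a projective map $g$ of order $7$. In characteristic $7$, $g$ is regular unipotent and its orbits lie on conics. Otherwise $g$ is diagonal with three distinct exponents in $\Z/7$, and $p_0=[1:1:1]$. There are five sets of exponents up to translation. Three are arithmetic progressions, and their orbits lie on conics. Hence $m'\leq2$. Since $m'\equiv m\pmod7$, we find $m'=2$ if $q$ is odd and $q^3\equiv1\pmod7$, and $m'=0$ otherwise. Finally $n(9,7)=(m+6m')/7$.

\emph{Case $a=8$.} We count the classes with $F^4p_0=\iota p_0$ for an involution $\iota\in A$. All involutions are conjugate, with centralizer of order $(q^2-\eps)(q^2-q)$. For fixed $\iota$, the point $p_0$ lies on one of the $q^4-q^2$ lines through the center of $\iota$ whose field of definition is $\F_{q^4}$. Each of them carries $q^4+1$ solutions of $F^4p_0=\iota p_0$, of which $1+\eps$ are fixed by $\iota$. This gives
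\[
\frac{(q^4-q^2)(q^4-\eps)}{(q^2-\eps)(q^2-q)}=(q^2+q)(q^2+\eps)
\]
classes. Since $\PGL_2(\k)$ has $q^2-1+\eps$ involutions, the number of these classes on a smooth conic is $(q^2-1+\eps)(q^4-\eps)/(q^3-q)=q(q^2+\eps)$. So there are $q^8+q^6-q^2(q^2+\eps)$ general classes. None is fixed by $F^4$, and therefore $\Z/8$ acts freely.
\end{proof}

\subsection{Points on $X_8$}

We have $(X_8)_{\bk}=\p^1\times\p^1$ with $F(x,y)=(y^q,x^q)$. The group $\Aut_\k(X_8)$ is generated by $\theta(x,y)=(y,x)$ and by $A=\PGL_2(\F_{q^2})$, where $\gamma\in A$ acts as $(\gamma x,\bar\gamma y)$. A \emph{class} is again an $A$-orbit of points $p_0$. We count the orbits of $\langle\theta\rangle\times\Z/a$ on the general classes.

\begin{lemma}\label{lem:X8}
The formulas for $n(8,7)$, $n(8,6)$ and $n(8,4)$ hold.
\end{lemma}

\begin{proof}
\emph{Case $a=7$.} A plane section through $p$ is smooth, and smooth plane sections form one $A$-orbit with stabilizer $\PGL_2(\k)$. So the number of general classes is
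\[
\frac{q^{14}-q^2}{q^6-q^2}-\frac{q^7-q}{q^3-q}=q^8-q^2.
\]
None is fixed by $\theta$, because the fixed points of an automorphism exchanging the rulings are coplanar. A general class fixed by $F$ would be, over $\bk$, an orbit of $(x+1,y+1)$ in characteristic $7$, or of $(\omega x,\omega^jy)$ with $\omega$ of order $7$ and $j\in\{\pm1,\pm2,\pm2^{-1}\}=(\Z/7)^*$. Such an orbit lies on a curve of bidegree $(1,1)$, $(1,2)$ or $(2,1)$, and is not general. So the action is free.

\emph{Case $a=6$.} Fix $x\in\F_{q^3}\setminus\k$, and let $\nu\in\PGL_2(\k)$ be the element of order $3$ with $\nu x=x^{q^2}$. Neither coordinate of a general point lies in $\p^1(\F_{q^2})$, and $A$ acts simply transitively on $\p^1(\F_{q^6})\setminus\p^1(\F_{q^2})$. So a general class has a unique representative $p_0=(x,\gamma x)$ with $\gamma\in A$. Then $p_3=(\bar\gamma x,x)$, and the action on classes is
\[
F^2\colon\gamma\mapsto\nu^{-1}\gamma\nu,\qquad F^3\colon\gamma\mapsto\gamma^{-1},\qquad\theta\colon\gamma\mapsto\bar\gamma^{-1}.
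\]

We claim that $\gamma$ gives a general point of degree $6$ if and only if $\bar\gamma\neq\gamma^{\pm1}$. We may assume $\gamma\neq1$; then the degree is $6$ and the three lines $p_ip_{i+3}\subset\p^3$ are not rulings. By Lemma~\ref{lem:general}, $p$ fails to be general if and only if these lines are coplanar or concurrent. The even components lie on the graph of $\gamma$ and the odd ones on the graph of $\bar\gamma^{-1}$, so coplanarity means $\bar\gamma=\gamma^{-1}$. If the lines are concurrent and not coplanar, their common point is rational and not on $X_8$. The orthogonal reflection with this center exchanges the rulings and sends $p_i$ to $p_{i+3}$, so $\bar\gamma=\gamma$. Conversely, if $\bar\gamma=\gamma$ then $p_{i+3}=\theta p_i$, and the lines pass through the center of the reflection $\theta$. This proves the claim.

There are $q^3-q$ elements with $\bar\gamma=\gamma$. There are $q^3+q$ with $\bar\gamma=\gamma^{-1}$, one for each smooth plane section, and $q^2+\eps$ with both properties. This leaves $q^6-2q^3+\eps$ general classes.

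None of them is fixed by $\theta$ or $\theta F^3$, hence none by any $\theta F^j$. The element $F^3$ fixes $(q^4+\eps)-(q^2+\eps)$ of them. The centralizer of $\nu$ in $\PGL_2$ is a one-dimensional torus, or $\mathbb G_a$ if $3\mid q$. Accordingly $F^2$ fixes $(q^2-1)-2q+(1+\eps)$ or $q^2-2q+1$ general classes, which is $q^2-2q+\eps$ in both cases. An element of order at most $2$ in this centralizer is rational, so $F$ fixes none. Therefore
\[
12\,n(8,6)=(q^6-2q^3+\eps)+(q^4-q^2)+2(q^2-2q+\eps).
\]

\emph{Case $a=4$.} A general ordered $4$-tuple is determined by its two cross-ratios $\lambda\neq\lambda'$ in $\bk\setminus\{0,1\}$. Normalize them so that the cyclic shift acts as $\lambda\mapsto1-\lambda$. By Lang's theorem, the general classes are given by $\lambda\in\F_{q^2}\setminus\{0,1\}$ with $\lambda'=1-\lambda^q\neq\lambda$. There are $q^2-q-2$ of them. The group acts through the Klein group generated by $\lambda\mapsto1-\lambda$ and $\lambda\mapsto\lambda^q$. Among its non-trivial elements only $\lambda\mapsto\lambda^q$ has fixed classes, namely $q-2-\eps$. So $4\,n(8,4)=q^2-4-\eps$.
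\end{proof}

\subsection{Points on $X_5$}

\begin{lemma}\label{lem:X5}
The formulas for $n(5,a)$ hold.
\end{lemma}

\begin{proof}
All points of degree $a\leq4$ are general. Since $F$ acts as a $5$-cycle in $W(A_4)$, we have $|X_5(\F_{q^a})|=q^{2a}+1$. The group $\Aut_\k(X_5)\simeq\Z/5$ is generated, in a plane model over $\bk$, by $\varphi=[xy:y(x-z):x(y-z)]$. No fixed point of $\varphi$ is on a $(-1)$-curve, since it would be on five of them. So the fixed points are the $[1:1-z:z]$ with $z^2-3z+1=0$, and there are at most two.

A point of degree $a\leq4$ that is stable under $\varphi$ has all its components fixed. Hence the action is free for $a=3,4$, and it fixes at most one point of degree $2$. The number of rational fixed points is at most $2$ and congruent to $q^2+1$ modulo $5$, so it equals $1+\left(\frac q5\right)$. The formulas follow.
\end{proof}

\subsection{Points on $X_6$}

Frobenius rotates the hexagon of $(-1)$-curves, so points of degree $a\leq5$ lie in its complement $U$. This is a torus, which we write additively. We have $U(\bk)=\Z[\zeta]\otimes\bk^*$ with $\zeta$ a primitive sixth root of unity, $F=q\zeta$, and $\Aut_\k(X_6)=U(\k)\rtimes\langle\zeta\rangle$. The kernel of an element of $\Z[\zeta]$ whose norm is prime to $q$ has order equal to this norm.

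The map $p_0\mapsto y=Fp_0-p_0$ identifies $U(\F_{q^a})/U(\k)$ with
\[
B_a=\ker(1+F+\dots+F^{a-1}).
\]
So we count orbits of $\langle\zeta\rangle\times\Z/a$ in $B_a$.

\begin{lemma}\label{lem:X6}
The formulas for $n(6,a)$ hold. Moreover, a general point of degree $3$ has a stabilizer of odd order.
\end{lemma}

\begin{proof}
\emph{Case $a=5$.} The order of $B_5$ is the cyclotomic value $\Phi_{30}(q)$, which is prime to $30$. Elements fixed by $-1$, $\zeta^2$ or $F$ are killed by $2$, $3$ or $5$ respectively. So the action on $B_5\setminus\{0\}$ is free, and $n(6,5)=(\Phi_{30}(q)-1)/30$.

\emph{Case $a=2$.} Here $|B_2|=q^2+q+1$ is odd and $F=-1$. The group $\langle\zeta\rangle$ acts freely on $B_2\setminus\{0\}$, except for at most one orbit of size $2$.

\emph{Case $a=4$.} We have $B_4=B_2\oplus B'$, where $B'=\ker(F^2+1)$ has order $q^4-q^2+1$, which is prime to $6$. The points of degree $4$ are those with a non-zero component in $B'$. The quotient of the group by $\langle-F^2\rangle$ is cyclic of order $12$ and acts freely on $B'\setminus\{0\}$. The element $-F^2$ fixes exactly $B'$. Hence $24\,n(6,4)=(q^4-q^2)(q^2+q+1)+(q^4-q^2)$.

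\emph{Case $a=3$.} We have $1+F+F^2=\zeta^2(q-\zeta)(q+1)$, so $|B_3|=(q^2-q+1)(q+1)^2$. The fibers of the three conic fibrations meet $U$ in the cosets of $U_i=\zeta^i\otimes\bk^*$ for $i=0,1,2$. So $p$ is general if and only if $y$ lies in no $U_i$. The $U_i$ meet pairwise in $0$. Thus $q-\zeta$ is injective on $U_i$, and $B_3\cap U_i$ is the $(q+1)$-torsion of $U_i$. The number of general $y$ is $|B_3|-3q-1=q^4+q^3-2q$.

The $2$-torsion of $U$ lies in the union of the $U_i$, so elements of even order fix no general $y$. This proves the claim on stabilizers. The subgroups of order $3$ are generated by $F\zeta^2$, $F\zeta^{-2}$, $F$ and $\zeta^2$. The first fixes $\ker(q+1)$, which has $(q+1)^2-3q-1=q^2-q$ general elements. The second fixes $\ker(q-\zeta)$, which also has $q^2-q$ general elements. The last two both fix $B_3\cap\ker(\zeta^2-1)$. This group has two general elements if $q\equiv2\pmod3$ and is trivial otherwise. So $18\,n(6,3)=q^4+q^3+4q^2-6q$, increased by $8$ if $q\equiv2\pmod3$.
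\end{proof}

\section{Birational maps}\label{sec:maps}

\subsection{Symmetric links of degree $3$, and proof of Theorem~\ref{thm:count}}

On a del Pezzo surface of Picard rank $2$, a $(-1)$-curve or a conic class defined over $\k$ spans an extremal ray. By the classification of links, a cubic surface of rank $2$ therefore has no $\k$-line. Likewise, the quartic surface of a link $X_8\link44X_8$ or $X_6\link22X_6$ has neither a $\k$-line nor a conic class over $\k$.

\begin{proposition}\label{prop:reversible}
Let $\k=\F_q$. Each of the families $\p^2\link66\p^2$ and $X_6\link33X_6$ contains exactly $(q^3+2q-3\eps)/6$ classes of links equivalent to their inverse.
\end{proposition}

\begin{proof}
A link is equivalent to its inverse if and only if an automorphism of its cubic surface $Z$ exchanges the two extremal rays. By Lemmas~\ref{lem:P2} and~\ref{lem:X6} and their proofs, the subgroup of $\Aut_\k(Z)$ preserving the rays has odd order. So the condition is that $\Aut_\k(Z)$ contain an involution $\iota$, which is then unique up to conjugacy by Sylow's theorem.

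Write $E_i$, $L_{ij}$, $C_i$ with $i,j\in\Z/6$ for the $27$ lines, as usual. An involution acting as $(01)(23)$ preserves seven lines, and exactly one of them, $L_{45}$, meets all the others. This line would be defined over $\k$. So by \ref{A3}, $\iota$ is the reflection at a rational Eckardt point. The three lines through this point are permuted cyclically by $F$.

Let $\rho\in W(E_6)$ exchange each $E_i$ with $C_i$. In the first family $F$ acts as $i\mapsto i+1$, and the only orbit of three lines is $\{L_{03},L_{14},L_{25}\}$. In the second family $F$ is a Coxeter element of $A_1\times A_2\times A_2$, so we may write it as $\rho\cdot(i\mapsto i+2)$. Its orbits of three coplanar lines are those of $L_{0j}$ with $j$ odd, and after shifting the odd indices we may assume $j=3$. In both cases $\iota$ acts as $\rho\cdot(i\mapsto i+3)$.

The quadratic twist of $Z$ by $\iota$ replaces $F$ by $\iota F$, and the family of a cubic surface is determined by the conjugacy class of $F$. So twisting gives a bijection between the isomorphism classes of pairs $(Z,\iota)$ in the two families.

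In the first family, $\iota$ exists if and only if the diagonals $p_ip_{i+3}$ are concurrent. By Lemma~\ref{lem:six} and Burnside's lemma, there are $\bigl((q^3-\eps)+2(q-\eps)\bigr)/6$ such links.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The table is given by Lemmas~\ref{lem:P2}--\ref{lem:X6}, and $r$ by Proposition~\ref{prop:reversible}. Surfaces correspond to links up to equivalence and inversion. In degree $1$ and $2$ every link is equivalent to its inverse by \ref{A1}. Each of the two symmetric families of degree $3$ gives $(n+r)/2$ surfaces, where $n$ is its number of links. Summing up, we get $N(q)$.
\end{proof}

\subsection{A homomorphism that detects the generators}

From now on $\k$ is any perfect field. Two links over $\p^1$ are \emph{partners} if they are given by conic classes $f$ and $-K_T-f$ on a quartic del Pezzo surface $T$ of Picard rank $3$.

\begin{lemma}\label{lem:partners}
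Let $T$ be a quartic del Pezzo surface of Picard rank $3$ with a conic bundle structure. Then one of the following holds.
\begin{enumerate}[label=\rm(\alph*)]
\item $T$ has four conic bundle structures, and each is isomorphic to its partner.
\item $T$ is the blow-up of $\p^2$ at a rational point and a point of degree $4$. It has two conic bundle structures, of types $(0,4)$ and $(3,1)$.
\item $T$ is the blow-up of some $X_8$ at two points of degree $2$. It has two conic bundle structures, both of type $(2,2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The classes $2f+K_T$ from different pairs are orthogonal to each other and to $K_T$. So at most two pairs consist of classes defined over $\k$. If there are two, the automorphism given by \ref{A2} commutes with the Galois action, and we are in case (a). If there is only one, contract $T$ to a Mori conic bundle. This surface is del Pezzo and is not $\F_0$. If it is $\F_1$ or lies in $\Cl_5$ we get (b), and if it lies in $\Cl_6$ we get (c).
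\end{proof}

\begin{lemma}\label{lem:quartic}
Let $Z$ be a quartic del Pezzo surface of Picard rank $2$, and $x\in Z(\k)$ a point on no line. Let $T_x$ be the cubic surface obtained by blowing up $x$, with the conic bundle residual to the exceptional line. Then the similarity class of the link given by $T_x/\p^1$ does not depend on $x$.
\end{lemma}

\begin{proof}
The base of this conic bundle is the pencil of quadrics $Q$ containing $Z\subset\p^4$. Every $Q$ is smooth at $x$, and the fiber over $Q$ is the conic of lines in $Q$ through $x$. It is defined by the form induced on $x^\perp/x$, which is the complement of a hyperbolic plane in $Q$. By Witt cancellation, valid in any characteristic \cite[Section~8]{EKM}, this form does not depend on $x$ up to isometry. Apply this at the generic point and at the closed points of the pencil. It shows that the generic fiber, and the point whose fiber is reducible over $\k$, do not depend on $x$.
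\end{proof}

Let $\Fl_4$ be the set of similarity classes of links of type $(3,e)$ with $e\geq2$. Let $\Fl_2$ be the set of links of type $(2,e)$ with $e\geq2$, modulo the equivalence relation generated by being similar and being partners. Put
\[
\Il=\Fl_1\sqcup\Fl_2\sqcup\Fl_4\sqcup\Zl,
\]
and let $V$ be the vector space over $\Z/2\Z$ with basis $\Il$. We attach a \emph{label} $c(\chi)\in V$ to each link $\chi$.
\begin{itemize}
\item For type $(0,e)$ with $e\geq3$, over the point $P$, it is the orbit of $P$ in $\Fl_1$.
\item For type $(2,e)$ or $(3,e)$ with $e\geq2$, it is the class of $\chi$ in $\Fl_2$ or $\Fl_4$.
\item For type $(3,1)$, the fiber through the center is a plane conic, isomorphic to $\p^1$, that contains the base point of degree $4$ of the pencil. The label is the orbit of this point in $\Fl_1$.
\item For a link over a point of degree at most $3$, it is the class of its surface in $\Zl$.
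\item For a link over a point of degree $4$, it is the label of $T_x/\p^1$ from Lemma~\ref{lem:quartic}, if a point $x$ exists.
\item In all other cases it is $0$.
\end{itemize}
By \eqref{eq:star} and Lemma~\ref{lem:size1}, members of $\Cl_5$ that are birational over $\p^1$ are isomorphic over $\p^1$. So similar links have the same label, also in type $(3,1)$. Hence every label is well defined and depends only on the isomorphism class of the rank $2$ fibration.

\begin{proposition}\label{prop:hom}
Summing the labels in a factorization into links defines a homomorphism $c$ from the groupoid of birational maps between Mori fiber spaces to $V$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:sarkisov}, we must check that the labels sum to zero in the elementary relation of each rank $3$ fibration $T/B$. If $B=\p^1$, opposite edges of the square are similar. So let $T$ be del Pezzo over a point.

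If $K_T^2\leq2$, the involution of \ref{A1} permutes the edges and preserves their labels. It fixes no edge, since neither an exceptional divisor nor a conic class is proportional to $K_T$. So the labels cancel in pairs.

If $K_T^2=3$, the edges that can have a non-zero label are the contractions of $\k$-lines and the conic bundles. They come in pairs, formed by a line and its residual conic bundle. The two labels in a pair agree by definition.

If $K_T^2\geq4$, only conic bundles can have a non-zero label. For $K_T^2=4$ they come in pairs of partners, and we use Lemma~\ref{lem:partners}. Partners have the same label in cases (a) and (c). In case (b), the fiber modified by the link of type $(3,1)$ is the conic through all five points. Projection from the rational point identifies this conic with the base of the pencil of lines, compatibly with the points of degree $4$. So the labels agree here too.

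If $K_T^2=5$, only type $(0,3)$ has a non-zero label. The Galois group permutes the five geometric conic bundles with three orbits. The singular fibers of one conic bundle correspond to the three ways of pairing the other four. So if type $(0,3)$ occurs, the orbits have sizes $1,1,3$. Then there are exactly two conic bundles over $\k$, both of type $(0,3)$, and their points of degree $3$ have isomorphic residue fields. Two such points of $\p^1$ lie in one $\PGL_2(\k)$-orbit, so the labels cancel.

If $K_T^2\geq6$, all labels are zero.
\end{proof}

\subsection{Generating the Cremona group}

\begin{lemma}\label{lem:sZ}
For each $Z\in\Zl$, some Mori fiber space has a birational involution with a factorization in which the link of $Z$ occurs exactly once, and no other link given by a member of $\Zl$ occurs.
\end{lemma}

\begin{proof}
If an involution of $Z$ exchanges the two extremal rays, then the link itself is equivalent to an involution. By \ref{A1} this covers the degrees $1$ and $2$. Let $Z$ be cubic, and choose $x\in Z(\k)$.

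Suppose that $x$ lies on a line. The lines through $x$ are permuted by the Galois group, and none is defined over $\k$. If there were only two, the third line in their plane would be defined over $\k$. So $x$ is an Eckardt point on three conjugate lines. By \ref{A3}, its reflection fixes only the multiples of $K_Z$ in $\Pic(Z)$. It therefore exchanges the two rays.

Suppose that $x$ lies on no line. Its blow-up $T$ is del Pezzo of degree $2$ and rank $3$, with exceptional curve $E$ and Geiser involution $\gamma$. The $(-1)$-curves of $T$ are $E$, the $27$ lines of $Z$, and their images under $\gamma$. So only $E$ and $\gamma(E)$ are defined over $\k$. Hence the polygon of $T$ has exactly two edges given by members of $\Zl$; both are isomorphic to $Z$, and $\gamma$ exchanges them. Since $\gamma$ fixes only the multiples of $K_T$, it fixes no edge and no vertex, and so it acts as a half-turn. The involution that $\gamma$ induces on a vertex is thus the product of the links along half of the polygon, up to an isomorphism. Exactly one of the two edges lies on this half.
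\end{proof}

We now choose an involution $s_i\in G$ for every $i\in\Il$.
\begin{itemize}
\item For $i=P\in\Fl_1$, take $s_i=\sigma_P$.
\item For $i\in\Fl_2\cup\Fl_4$, take a birational involution of a conic bundle that is the product of a link with label $i$ and a map of smaller size. It exists by Proposition~\ref{prop:conics}(1).
\item For $i=Z\in\Zl$, take an involution as in Lemma~\ref{lem:sZ}.
\end{itemize}
In the last two cases we transport the involution to $\p^2$ by a chart, which does not change its image under $c$.

\begin{proposition}\label{prop:generate}
For any such choice, $G$ is generated by $G_0$ and the $s_i$. Moreover $c(G_0)=0$, and the $c(s_i)$ form a basis of $V$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the group generated. It contains $G_1$ by Lemma~\ref{lem:G0}. By Theorem~\ref{thm:sarkisov}, it suffices to show that every link belongs to $\Gamma$. This holds for the links of Lemma~\ref{lem:easy}, and for the links of size $1$ by Lemmas~\ref{lem:model} and~\ref{lem:size1}.

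We treat the types $(2,e)$ and $(3,e)$ by induction on $e\geq2$. By the choice of $s_i$, each label of size $e$ is carried by one link that belongs to $\Gamma$. Belonging to $\Gamma$ passes to similar links by Proposition~\ref{prop:conics}(2). It also passes to partners of type $(2,2)$: by Lemma~\ref{lem:partners}, two partners are either isomorphic or form an elementary relation together with links over a point of degree at least $5$. So all links over $\p^1$ belong to $\Gamma$.

Let $Z$ be the quartic surface of a link $X_8\link44X_8$ or $X_6\link22X_6$, and let $x\in Z(\k)$. At most two lines of $Z$ pass through $x$. A single one would be a $\k$-line, and the sum of two would be a conic class over $\k$. So $x$ is on no line. The lines of $T_x$ are the exceptional one and the transforms of the lines of $Z$ and of the conics through $x$. Only the first is defined over $\k$. Hence the relation of $T_x$ consists of the link of $Z$, one link over $\p^1$, and links over a point of degree at least $5$. So the link of $Z$ belongs to $\Gamma$.

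The remaining links are given by members of $\Zl$. They belong to $\Gamma$ by the choice of the $s_Z$. Thus $\Gamma=G$.

For irreducible $P$, the map $\sigma_P$ on $\p^1\times\p^1$ is a product of one link over $P$ and links over $y=\infty$. So $c(s_i)=i$ for $i\in\Fl_1$. The generators of $G_0$ involve only links with label $0$. Now order $\Il$ by putting $\Fl_1$ first, then $\Fl_2\cup\Fl_4$ by increasing size, and then $\Zl$. Each $c(s_i)-i$ is a sum of strictly earlier basis vectors, so the $c(s_i)$ form a basis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relative}]
The group $H$ contains $G_1$. By Lemma~\ref{lem:model} it also contains the $s_i$ with $i\in\Fl_2\cup\Fl_4$. So $H$ and the $s_Z$ generate $G$ by Proposition~\ref{prop:generate}.

Compose $c$ with the projection $V\to\bigoplus_{\Zl}\Z/2\Z$. A map preserving one of the pencils is conjugate to a product of isomorphisms and links over $\p^1$, so this homomorphism kills $H$. It sends $s_Z$ to the basis vector $Z$. Hence no $s_Z$ can be omitted. Moreover, any set that generates $G$ together with $H$ is mapped to a spanning set, and so has at least $|\Zl|$ elements. Over $\F_q$ we have $|\Zl|=N(q)$ by Theorem~\ref{thm:count}.
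\end{proof}

\begin{remark}\label{rem:finite}
Let $\k=\F_q$. Then $\Cl_5$ and $\Cl_6$ have one element each, and every smooth closed fiber has a point over its residue field.

The singular fibers of the surface in $\Cl_5$ lie over a set $\Delta$ formed by a rational point and a point of degree $2$. The stabilizer of $\Delta$ in $\PGL_2(\k)$ has order $2$, and it is induced by a cyclic permutation of the four base points. So $\Fl_4$ is the set of closed points of degree at least $2$ in $\p^1\setminus\Delta$, modulo this involution.

The surface in $\Cl_6$ is fibered by the norm $t=z\bar z$ from $\F_{q^2}$, and has the automorphisms $z\mapsto\alpha z^{\pm1}$ with $\alpha\in\F_{q^2}^*$. So its similarity classes are the closed points of the $t$-line modulo $t\mapsto\lambda t^{\pm1}$ with $\lambda\in\k^*$. For a point $\{a,\bar a\}$, the class is determined by the cross-ratio $u=a/\bar a$ up to inversion. Partners are geometrically isomorphic by \ref{A2}, and among the six cross-ratios associated with $u$ only $u^{\pm1}$ have norm $1$. So partners are similar, and $\Fl_2$ is the set of closed points of degree at least $2$ modulo $t\mapsto\lambda t^{\pm1}$.
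\end{remark}

\subsection{Removing the linear and quadratic generators}

It remains to dispense with $G_0$. We split off many finite blocks of the $s_i$, each of which produces a non-trivial linear map, and conjugate the blocks separately.

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
A set as in (2) gives a quotient of $G$ of order $2$. If $\k$ is algebraically closed, then $G=G_0$ is perfect by Lemma~\ref{lem:G0}(2). So (2) implies (1).

Assume (1). We will choose the $s_i$ and replace some of them by conjugates, so that the resulting set $S$ generates $G$. Since $c$ maps $S$ bijectively to a basis of $V$, no element of $S$ will lie in the normal subgroup generated by the others. Put $\kappa=\max(|\k|,\aleph_0)$, so that $|G_0|\leq\kappa$. By the theorem of Artin and Schreier, either $[\bk:\k]$ is infinite or $\k$ is real closed.

\smallskip
\emph{Suppose that $[\bk:\k]$ is infinite.} We claim that $\Fl_1$ contains $\kappa$ disjoint \emph{blocks}, each formed by four polynomials of equal degree. If $\k$ is finite, this holds because the number of orbits of degree $e$ tends to infinity with $e$. If $\k$ is infinite, take an extension $L\simeq\k^e$ of degree $e\geq4$. The elements of $L$ that lie in proper subfields are contained in a proper subvariety of $\k^e$. So are those that define a given $\PGL_2(\k)$-orbit, since $\dim\PGL_2=3$. Fewer than $|\k|$ proper subvarieties do not cover $\k^e$. Hence there are $|\k|$ orbits of degree $e$, which proves the claim.

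For a block $P_1,\dots,P_4$ of degree $e$, put
\[
f=\frac{P_1}{P_2},\qquad f'=\frac{P_3}{P_4},\qquad D=(P_1-P_2)(P_4-P_3),\qquad\beta=\frac{P_2P_4}{D}=\frac1{(f-1)(1-f')}.
\]
Consider the involutions
\[
u_1=\sigma_{P_1},\qquad u_2=\sigma_{P_2},\qquad u_3=\tau_\beta\sigma_{P_3}\tau_\beta^{-1},\qquad u_4=\tau_\beta\sigma_{P_4}\tau_\beta^{-1}.
\]
Then $u_1u_2$ is $x\mapsto fx$, and $u_3u_4$ is $x\mapsto f'x+(1-f')\beta$. Their commutator is the translation by $(f-1)(1-f')\beta=1$, that is, the linear map $\tau_1$.

Assign an element $g\in G_0$ to each block so that every element occurs, and replace each $\sigma_{P_j}$ in the block by $gu_jg^{-1}$. Let $S$ be the resulting set. Then $\langle S\rangle$ contains $g\tau_1g^{-1}$ for all $g\in G_0$, and so it contains $G_0$ by Lemma~\ref{lem:G0}(2).

We show by induction on the degree that $\langle S\rangle$ contains all $\sigma_P$ with $P\in\Fl_1$. It suffices to see that $\tau_\beta\in\langle S\rangle$ for a block of degree $e$, once the smaller degrees are known. We have $\tau_\beta=\mu_D^{-1}\tau_{P_2P_4}\mu_D$. Translations by polynomials lie in $G_0$, being products of conjugates of constant translations by powers of $\mu_y$. The $P_j$ are monic, so both factors of $D$ have degree less than $e$. Hence $\mu_D\in\langle S\rangle$ by Lemma~\ref{lem:G0}(1), which completes the induction. Now $\langle S\rangle=G$ by Proposition~\ref{prop:generate}.

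\smallskip
\emph{Suppose that $\k$ is real closed.} Write $z=x+\sqrt{-1}\,y$ and $t=z\bar z$. The function $t$ defines the fibration of a surface $Y\in\Cl_6$, of which $(x,y)$ is a chart. The maps $z\mapsto\sqrt{-1}\,z$, $z\mapsto\bar z$ and $z\mapsto1/\bar z$ are automorphisms of $Y$. For $a\in\bk\setminus\k$ with $a\bar a=1$, put $\rho_a(t)=(t-a)/(at-1)$. Then
\[
\bar\rho_a(t)=\rho_a(1/t)=\rho_a(t)^{-1},
\]
and $z\mapsto\rho_a(t)z$ is a link of type $(2,2)$ over $\{a,\bar a\}$. Its label determines the set $\{0,\infty,a,\bar a\}$ up to $\PGL_2(\bk)$, because partners are geometrically isomorphic by \ref{A2}. So each label arises from finitely many $a$. We can therefore form $\kappa$ blocks $(a_1,a_2,a_3)$ with all labels distinct.

For such a block, the maps
\[
u_1\colon z\mapsto\rho_{a_1}(t)/\bar z,\qquad u_2\colon z\mapsto\rho_{a_2}(t)\bar z,\qquad u_3\colon z\mapsto\sqrt{-1}\,\rho_{a_3}(t)\bar z
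\]
are involutions, and they are admissible choices of $s_i$ for the three labels. The product $u_3u_2$ is multiplication by $h(t)=\sqrt{-1}\,\rho_{a_3}(t)/\rho_{a_2}(t)$. Its conjugate by $u_1$ is multiplication by $h(1/t)$. Hence $(u_3u_2u_1)^2$ is multiplication by $h(t)h(1/t)=-1$, which is a non-trivial linear map.

Conjugate the blocks by elements of $G_0$ as before. The resulting set $S$ generates a group that contains $G_0$ by Lemma~\ref{lem:G0}(2), and hence all the $s_i$. By Proposition~\ref{prop:generate}, this group is $G$.
\end{proof}

\end{document}
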